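\documentclass[12pt,reqno]{amsart}
\usepackage[usenames]{color}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}
\usepackage[mathscr]{euscript}

\def\bleu{\textcolor{blue}}
\def\defn#1{\bleu{\bf #1}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Sg{{\mathbb S}}
\def\q{{\mathbf q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Nil}{\mathscr{N}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{\bleu{Theorem}}[section]
\newtheorem{lemma}{\bleu{Lemma}}[section]

\begin{document}

\title[Alternants and the Big Diagonal]{\bleu{Alternants and the Big Diagonal\\ in\\ Several Sets of Variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haiman proved that alternating polynomials generate the ideal of the locus where two among $n$ points of the plane coincide. We show that the same statement for $n$ points of $\C^r$ holds if and only if $r\leq 2$ or $n\leq 5$, and that it always holds up to integral closure. For large $n$ and $r$, we also show that the discriminant ideal of the symmetric product is not radical, and that ordinary and symbolic powers of the ideal of the locus differ.
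\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\parskip=0pt\footnotesize \tableofcontents}
\parskip=8pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In the ring of polynomial functions of $n$ points of $\C^r$, we compare two ideals. The first, $\I_n$, consists of the polynomials that vanish on the big diagonal, that is, whenever two of the points coincide. The second, $\J_n$, is generated by the polynomials that change sign when two points are exchanged. The first is the radical of the second, and the problem is to decide when they are equal. Our answer is
\begin{equation}\label{answer}
 \bleu{\J_n=\I_n\qquad\Longleftrightarrow\qquad r\leq 2\quad\text{or}\quad n\leq 5.}
\end{equation}
Both implications come from the idea that Bergeron~\cite{bergeron} applied to diagonal coinvariant spaces. Instead of fixing $r$, one expands the $GL_r$-character in Schur functions. The coefficients do not depend on $r$, so each may be calculated with whichever number of sets of variables is most convenient.

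For $r=1$, the equality is just divisibility by the Vandermonde determinant. For $r=2$, it is a theorem of Haiman~\cite{haiman}, deduced from the polygraph theorem that underlies his proof of the $n!$ conjecture (see also~\cite{haimanplane}). In~\cite[Section 5.2]{haiman}, he conjectured that the polygraph theorem holds for all $r$, which would give $\J_n=\I_n$ in general. He also conjectured that the isospectral Hilbert scheme over the principal component, which is the blowup of $\J_n$, is normal and Cohen--Macaulay. Ercan~\cite{ercan} has recently disproved the polygraph and normality assertions for every $r\geq 3$. Non-normality shows that, for some $n$, high powers of $\J_n$ differ from the symbolic powers of $\I_n$. It does not tell whether $\J_n$ itself is radical, and to our knowledge this had remained open for every $r\geq 3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and discussion}

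Let $X$ be an $r\times n$ matrix of variables, and set $\R_n:=\C[X]$. The columns $x_1,\ldots,x_n$ of $X$ are our $n$ points, which the symmetric group $\Sg_n$ permutes. We write $y_i$ for the first coordinate of $x_i$, and $z$ for an auxiliary column of $r$ variables. The space $\A_n$ of \defn{alternants} is the sign-isotypic component of $\R_n$. It is spanned by the determinants
\[
 \Delta_D:=\det\big(x_i^{\alpha}\big)_{\alpha\in D,\ 1\leq i\leq n},
\]
with $D$ an ordered $n$-element subset of $\N^r$. Let $\PP_{ik}$ be the prime ideal generated by the coordinates of $x_i-x_k$. Our two ideals, and the \defn{symbolic powers} of $\I_n$, are
\begin{equation}
 \bleu{\J_n:=\A_n\,\R_n,\qquad \I_n:=\bigcap_{i<k}\PP_{ik},\qquad \I_n^{(m)}:=\bigcap_{i<k}\PP_{ik}^{\,m}.}
\end{equation}
By interpolation, some $\Delta_D$ is nonzero at any given configuration of distinct points. Hence $\I_n=\sqrt{\J_n}$. Multilinearity of the determinant gives
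\begin{equation}\label{general_det}
 \det\big(\varphi_k(x_i)\big)_{1\leq i,k\leq n}\in\J_n,\qquad\text{for all}\quad \varphi_1,\ldots,\varphi_n\in\R_n[z].
\end{equation}
Haiman's theorem \cite[Corollary 3.8.3]{haiman} states that
\begin{equation}\label{plane}
 \J_n^{\,m}=\I_n^{(m)}\qquad\text{for all $n$ and $m$, when $r=2$.}
\end{equation}
To any $r+1$ of the points we attach the \defn{bracket}
\[
 [i_0\,i_1\cdots i_r]:=\det\begin{pmatrix}1&1&\cdots&1\\ x_{i_0}&x_{i_1}&\cdots&x_{i_r}\end{pmatrix}.
\]

\subsection*{Universal expansions}
With $V=\C^r$, we have $\R_n=\Sym(V)^{\otimes n}$. All the spaces above are obtained from $\R_n$ by taking images, kernels and intersections, using only multiplication and permutations of factors. They are thus polynomial functors of $V$. As such (see \cite[I, Appendix A]{macdonald}), they are direct sums of Schur functors $\mathbf{S}_\lambda(V)$, with multiplicities that do not depend on $r$. Recall that $\mathbf{S}_\lambda(\C^r)$ has character $s_\lambda(\q)$, where $\q=(q_1,\ldots,q_r)$, and that it is nonzero exactly when $\lambda$ has at most $r$ parts.

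It is convenient to remove the center of mass. The translation-invariant polynomials form the subring $\overline{\R}_n$ generated by the coordinates of the $x_i-x_n$, and $\R_n=\overline{\R}_n\otimes\Sym(V)$, with $\Sg_n$ acting trivially on the second factor. Accordingly,
\[
 \I_n=\overline{\I}_n\otimes\Sym(V)\qquad\text{and}\qquad \J_n=\overline{\J}_n\otimes\Sym(V),
\]
where bars denote intersections with $\overline{\R}_n$. The Cauchy formula reads
\begin{equation}\label{cauchy}
 \overline{\R}_n=\bigoplus_\lambda \mathbf{S}_\lambda(\C^r)\otimes\mathbf{S}_\lambda(\C^{n-1}).
\end{equation}
For $r\leq n-1$, the terms of \eqref{cauchy} in which $\lambda$ has exactly $r$ parts add up to the ideal of maximal minors of the matrix with columns $x_i-x_n$ (see~\cite{DEP}). This is the ideal of $\overline{\R}_n$ generated by the brackets.

The difference between our two ideals is measured by $\Nil_n:=\overline{\I}_n/\overline{\J}_n$. Its character has an expansion
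\begin{equation}\label{universal}
 \bleu{\Nil_n(\q)=\sum_\lambda c_{n,\lambda}\,s_\lambda(\q)},\qquad c_{n,\lambda}\in\N,
\end{equation}
which is \defn{universal} in the sense of~\cite{bergeron}: the same coefficients serve for all $r$. We determine exactly which lengths occur in it.

\begin{theorem}\label{thm_lengths}
There is a partition $\lambda$ with exactly $\ell$ parts and $c_{n,\lambda}\neq 0$ if and only if
\[
 \bleu{3\leq \ell\leq n-3}.
\]
\end{theorem}

This gives \eqref{answer}, along with the locus where $\J_n$ fails to be radical.

\begin{theorem}\label{thm_main}
The ideal $\I_n$ is generated by alternants if and only if $r\leq 2$ or $n\leq 5$. For $r\geq 3$, the support of $\I_n/\J_n$ is the set of configurations in which at least six of the points are equal.
\end{theorem}

The source of the failure is the following restriction on shapes. It is close to Lentfer's calculation~\cite{lentfersign} of the alternating coinvariants in three sets of anticommuting variables. We give a direct proof.

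\begin{lemma}\label{three_columns}
If $s_\lambda$ occurs in the character of $\J_n$, and $\lambda_1\leq 3$, then $\lambda$ has at least $n-2$ parts.
\end{lemma}

\begin{proof}[\bleu{\bf Proof}]
Since $\J_n$ is a quotient of $\A_n\otimes\R_n$, the Littlewood--Richardson rule shows that every shape in $\J_n$ contains a shape in $\A_n$. So it is enough to consider $\A_n=\bigwedge^n\Sym(V)$, whose character is the plethysm
\[
 e_n[1+h_1+h_2+\cdots]=\sum_{a_0+a_1+\cdots=n}\ \prod_{k\geq0} e_{a_k}[h_k].
\]
The involution $\omega$ conjugates shapes. It sends $e_a[h_k]$ to $e_a[e_k]$ for $k$ even, and to $h_a[e_k]$ for $k$ odd \cite[I.8, Example 1]{macdonald}. Applying $\omega$ and then evaluating in three variables retains precisely the shapes with $\lambda_1\leq3$, and gives
\[
 \sum_{\substack{a+b+c+d=n\\ a\leq 1,\ c\leq 3}} h_b\cdot e_c[e_2]\cdot e_3^{\,d}.
\]
In three variables, $e_c[e_2]$ is equal to $1$, $e_2$, $e_1e_3$, $e_3^2$, for $c=0,1,2,3$ respectively. Moreover, multiplication by $e_3$ adds $1$ to each of the three parts of a shape. Hence every Schur function in the term indexed by $(a,b,c,d)$ has first part at least
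\[
 b+d+\max(c-1,0)\ \geq\ n-a-1\ \geq\ n-2.
\]
This first part is the number of parts of $\lambda$.
\end{proof}

For example, take six points in $\C^3$, and consider the product of three volumes of tetrahedra
\begin{equation}\label{example}
 \bleu{f:=[1\,2\,3\,4]\,[1\,2\,5\,6]\,[3\,4\,5\,6]}.
\end{equation}
Any two indices appear together in some bracket, so $f\in\I_6$. On the other hand, $f$ spans a $GL_3$-module of character $s_{333}$, and Lemma~\ref{three_columns} excludes this shape from $\J_6$. Thus $f\notin\J_6$.

Nevertheless, no valuation can tell the two ideals apart.

\begin{theorem}\label{thm_closure}
For all $n$ and $r$, the integral closure of $\J_n$ is $\I_n$. In particular, the two ideals have the same normalized blowup.
\end{theorem}

\subsection*{Discriminants and powers}
Two other consequences of \eqref{plane} are not ruled out by Theorem~\ref{thm_main}. The first concerns symmetric polynomials only. Write $p_\alpha:=\sum_i x_i^\alpha$. The \defn{discriminant ideal} $\D_n$ of $\R_n^{\Sg_n}$ is the linear span of the products
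\[
 \Delta_D\,\Delta_E=\det\big(p_{\alpha+\beta}\big)_{\alpha\in D,\ \beta\in E}.
\]
Its blowup is the principal component of the Hilbert scheme of $n$ points in $\C^r$ (see~\cite{ES}). Averaging over $\Sg_n$ shows that $\D_n=\J_n\cap\R_n^{\Sg_n}$, so its radical is $\I_n\cap\R_n^{\Sg_n}$. In particular, $\D_n$ is radical when $r\leq2$.

\begin{theorem}\label{thm_disc}
There is an integer $n_0$ such that $\D_n$ is not radical when $n\geq n_0$ and $r\geq n_0$. In other words, some symmetric polynomial vanishes on the big diagonal without being a sum of products of two alternants.
\end{theorem}

The second makes no mention of alternants: when $r\leq 2$, we have $\I_n^{\,m}=\I_n^{(m)}$ for all $m$. This also fails in general, starting with the square.

\begin{theorem}\label{thm_powers}
For each $m\geq2$, there is an integer $n_m$ such that
\[
 \bleu{\I_n^{\,m}\neq\I_n^{(m)}},\qquad\text{when}\quad n\geq n_m\quad\text{and}\quad r\geq n_m.
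\]
\end{theorem}

The first three theorems are proved in Section~\ref{proofs}, and the last two in Section~\ref{columns}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{proofs}

We need two lemmas. The first is a form of Newton interpolation.

\begin{lemma}\label{gluing}
Let $g_1,\ldots,g_n\in\R_n$ satisfy $g_i-g_k\in\PP_{ik}$ for all $i<k$. Then there is a polynomial $G\in\R_n[z]$ such that $G(x_i)=g_i$ for all $i$.
\end{lemma}

\begin{proof}[\bleu{\bf Proof}]
Start with $G=g_1$, and suppose that $G(x_i)=g_i$ for all $i<k$. Put $h:=g_k-G(x_k)$. For $i<k$, we have $G(x_k)\equiv G(x_i)=g_i\equiv g_k$ modulo $\PP_{ik}$. Hence
\[
 h\in\bigcap_{i<k}\PP_{ik}=\prod_{i<k}\PP_{ik}.
\]
The equality holds because, with $k$ fixed, these ideals are generated by disjoint subsets of one system of linear coordinates. Thus $h$ is a sum of terms $a\prod_{i<k}l_i(x_k-x_i)$, with $a\in\R_n$ and the $l_i$ linear forms. Add to $G$ the corresponding sum of terms $a\prod_{i<k}l_i(z-x_i)$. This leaves the values at $x_1,\ldots,x_{k-1}$ unchanged, and makes the value at $x_k$ equal to $g_k$.
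\end{proof}

The second allows us to add a point while keeping $r$ fixed.

\begin{lemma}\label{add_point}
Let $n\geq2$, and set $\rho:=\prod_{i\leq n}(y_{n+1}-y_i)$.
\begin{enumerate}
\item[(a)] If $f\in\I_n\setminus\J_n$, then $f\rho\in\I_{n+1}\setminus\J_{n+1}$.
\item[(b)] If $f\in\I_n^{(m)}\setminus\I_n^{\,m}$, then $f\rho^m\in\I_{n+1}^{(m)}\setminus\I_{n+1}^{\,m}$.
\item[(c)] If $\I_n\setminus\J_n$ contains a symmetric polynomial, then so does $\I_{n+1}\setminus\J_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bleu{\bf Proof}]
We have $\I_{n+1}\subseteq\I_n\R_{n+1}$, and expanding determinants along the last point gives $\J_{n+1}\subseteq\J_n\R_{n+1}$. So an element of $\J_{n+1}$, viewed as a polynomial in $x_{n+1}$, has all its coefficients in $\J_n$. Likewise, an element of $\I_{n+1}^{\,m}$ has all its coefficients in $\I_n^{\,m}$. Since $\rho$ is monic in $y_{n+1}$ and lies in each $\PP_{i,n+1}$, we get (a) and (b).

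For (c), let $f\in\I_n\setminus\J_n$ be symmetric, take $M>\deg f$, and consider
\[
 F:=\sum_{k=1}^{n+1}f(x_1,\ldots,\widehat{x_k},\ldots,x_{n+1})\prod_{i\neq k}(y_k-y_i)^M.
\]
This is symmetric, and each term lies in $\I_{n+1}$. The terms with $k\leq n$ have degree less than $2M$ in $y_{n+1}$. Hence the coefficient of $y_{n+1}^{nM}$ in $F$ is $f$, and $F\notin\J_{n+1}$.
\end{proof}

\begin{proof}[\bleu{\bf Proof of Theorem~\ref{thm_lengths}}]
By universality, the coefficient $c_{n,\lambda}$ of a partition with $\ell$ parts may be calculated with any $r\geq\ell$. It vanishes for $\ell\geq n$ by \eqref{cauchy}. It vanishes for $\ell\leq2$ by \eqref{plane}, taking $r=2$. In the remaining cases we take $r=\ell$. By the remark following \eqref{cauchy}, the question is then whether some element of $\overline{\I}_n\setminus\overline{\J}_n$ lies in the ideal of $\overline{\R}_n$ generated by the brackets.

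If $\ell=n-1$, the only bracket, up to sign, is $[1\,2\cdots n]$. It is an alternant, so there is no such element.

If $\ell=n-2$, set $b_i:=(-1)^{i-1}[1\cdots\widehat{\imath}\cdots n]$. Any element of the ideal generated by the brackets has the form
\begin{equation}\label{bordered}
 f=\sum_{i=1}^n g_i\,b_i=\det\begin{pmatrix}g_1&\cdots&g_n\\ 1&\cdots&1\\ x_1&\cdots&x_n\end{pmatrix},\qquad g_i\in\R_n.
\end{equation}
Taking all $g_i$ equal to $1$ shows that $\sum_i b_i=0$. Modulo $\PP_{ik}$, all the $b_j$ with $j\neq i,k$ vanish, so that $b_k\equiv-b_i$ and $f\equiv(g_i-g_k)\,b_i$. Now $b_i$ is nonzero and does not involve $x_i$, so it is not in the prime ideal $\PP_{ik}$. Therefore $f\in\I_n$ forces $g_i-g_k\in\PP_{ik}$ for all $i<k$. By Lemma~\ref{gluing}, the first row in \eqref{bordered} is of the form $(G(x_1),\ldots,G(x_n))$. Hence $f\in\J_n$ by \eqref{general_det}, and again there is no such element.

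Finally, let $3\leq\ell\leq n-3$, and suppose first that $n=\ell+3$. Then $n\geq6$, and each bracket omits exactly two indices. Let $b_{ik}$ be the bracket that omits $i$ and $k$, and set
\[
 \bleu{f:=b_{12}\,b_{34}\,b_{56}}\neq0.
\]
Every pair of indices is disjoint from one of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, so $f\in\overline{\I}_n$. The polynomial $f$ spans a $GL_\ell$-module of shape $(3^{n-3})$, so $f\notin\J_n$ by Lemma~\ref{three_columns}. For larger $n$, repeated use of Lemma~\ref{add_point}(a) gives a translation-invariant multiple of this $f$ that lies in $\I_n\setminus\J_n$.
\end{proof}

\begin{proof}[\bleu{\bf Proof of Theorem~\ref{thm_main}}]
We have $\J_n=\I_n$ exactly when no partition with at most $r$ parts occurs in \eqref{universal}. The first assertion thus follows from Theorem~\ref{thm_lengths}.

For the second, we use the same local product structure as in \cite[Section 3]{haiman}. Fix a configuration $p$, and let $C_1,\ldots,C_s$ be the classes of indices of equal points of $p$. Then $\R_n$ is the tensor product of the rings $\R_{C_a}$ of polynomials in the points of each class. Let $\I_{C_a}$ and $\J_{C_a}$ be the corresponding ideals, both being the unit ideal for a singleton. We claim that, after localizing at $p$,
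\begin{equation}\label{local}
 \I_n=\bigotimes_a\I_{C_a}\qquad\text{and}\qquad\J_n=\bigotimes_a\J_{C_a}.
\end{equation}
The first equality holds since $\PP_{ik}$ becomes the unit ideal when $i$ and $k$ lie in different classes. Laplace expansion gives $\J_n\subseteq\bigotimes_a\J_{C_a}$. For the converse, choose a linear form $l$ that separates the distinct points of $p$. Given sets $D_a\subset\N^r$ with $|D_a|=|C_a|$, apply \eqref{general_det} to the $n$ polynomials
\[
 z^\alpha\prod_{k\notin C_a}l(z-x_k),\qquad \alpha\in D_a,\quad 1\leq a\leq s.
\]
The resulting matrix is block diagonal. Its determinant is the product of the alternants $\Delta_{D_a}\in\R_{C_a}$ and of a polynomial that does not vanish at $p$. This proves \eqref{local}.

If all classes have at most five elements, \eqref{local} shows that $\I_n=\J_n$ near $p$. Suppose now that $|C_1|\geq6$ and $r\geq3$. Near $p$, the module $\I_n/\J_n$ maps onto
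\[
 (\I_{C_1}/\J_{C_1})\otimes\I_{C_2}\otimes\cdots\otimes\I_{C_s},
\]
whose support is the product of the supports of the factors. The first factor is nonzero and graded, so its support contains the origin. By translation invariance, it contains every configuration of equal points. The other factors have full support. Hence $p$ lies in the support of $\I_n/\J_n$.
\end{proof}

\begin{proof}[\bleu{\bf Proof of Theorem~\ref{thm_closure}}]
The integral closure of $\J_n$ is contained in its radical $\I_n$. For the converse, let $f\in\I_n$. By the valuative criterion \cite[Section 6.8]{HS}, it suffices to show that, for each discrete valuation $v$ of the fraction field of $\R_n$ that is nonnegative on $\R_n$, we have $v(f)\geq v(\Delta_D)$ for some $D$.

Consider the matrix $(x_i^\alpha)$, with rows indexed by $i$ and columns by $\alpha\in\N^r$. It has rank $n$. Choose an entry of least valuation as pivot, clear its column in the other rows, and repeat with those other rows. Renumbering the points preserves both ideals, so we may assume that the $i^{\rm th}$ pivot lies in row $i$. Let $v_i$ be its valuation, and let $D$ be the set of pivot columns. Then $v(\Delta_D)=v_1+\cdots+v_n$.

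The final $i^{\rm th}$ row lists the values on monomials of a linear map
\[
 L_i(\varphi)=\varphi(x_i)+\sum_{k<i}a_{ik}\,\varphi(x_k),\qquad\varphi\in\C[z],
\]
with the $a_{ik}$ in the fraction field. By the choice of pivots, $v(L_i(\varphi))\geq v_i$ for all $\varphi$. Define $L$ on $\R_n=\C[z]^{\otimes n}$ by $L(\varphi_1\otimes\cdots\otimes\varphi_n):=\prod_iL_i(\varphi_i)$. Then $v(L(f))\geq v(\Delta_D)$.

On the other hand, $L(f)$ is equal to $f$ plus a linear combination of terms $f(x_{k_1},\ldots,x_{k_n})$, where $k_i\leq i$ for all $i$, with at least one strict inequality. Such a sequence always has a repeated entry, so these terms vanish. Hence $L(f)=f$, and $v(f)\geq v(\Delta_D)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Components with few columns}\label{columns}

Shapes with at most $j$ columns are best studied with $j$ sets of anticommuting variables. This extension of universality rests on~\cite{BR}. For coinvariant spaces it was conjectured by Bergeron and proved by Lentfer~\cite{lentfer}, and Gandini~\cite{gandini} has used it for ideals of subspace arrangements.

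We recall the form that we need (see also~\cite{SS}). A polynomial functor may be written as $F(V)=\bigoplus_d(M_d\otimes V^{\otimes d})_{\Sg_d}$, for some $\Sg_d$-modules $M_d$. With the usual sign rule, this formula makes sense for any super vector space $V$. Evaluation at $V$ is exact, and is compatible with tensor products and their symmetries. If $V$ is purely odd of dimension $j$, then $\Sym(V)$ is the exterior algebra
\[
 \Lambda=\Lambda^0\oplus\Lambda^1\oplus\cdots\oplus\Lambda^j=\Lambda_+\oplus\Lambda_-,
\]
with even part $\Lambda_+$ and odd part $\Lambda_-$. The ring $\R_n$ becomes the superalgebra $\Lambda^{\otimes n}$. The ideal $\PP_{ik}$ becomes the kernel of the multiplication of factors $i$ and $k$, and is still generated by differences of variables.

Suppose that two subfunctors $F\subseteq G$ of $\R_n$ differ on such a $V$. Then $G/F$ contains some $\mathbf{S}_\lambda$, and $\lambda$ has at most $n$ parts because it occurs in $\R_n$. Therefore
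\begin{equation}\label{transfer}
 \bleu{F(V)\neq G(V)\qquad\Longrightarrow\qquad F(\C^r)\neq G(\C^r)\quad\text{for all}\ r\geq n.}
\end{equation}
The gain is that $\Lambda$ has finite dimension, independent of $n$. In the rest of this section all functors are evaluated on an odd space $V$, and ``homogeneous'' refers to parity when applied to elements or subspaces of $\Lambda$.

\begin{proof}[\bleu{\bf Proof of Theorem~\ref{thm_disc}}]
Take $j=8$, so that $\dim\Lambda_+=128$. We first find an even element of square zero that is not a limit of products of two odd elements. This is a dimension count, in the spirit of Iarrobino~\cite{iarrobino}.

Let $Y\subseteq\Lambda_+$ be the Zariski closure of the set of products $\theta\eta$, with $\theta,\eta\in\Lambda_-$. At $(\theta,\eta)$, the image of the differential of the product map is the even part of the ideal generated by $\theta$ and $\eta$. For general $\theta$ and $\eta$, the linear parts are independent, so these two elements belong to a system of eight odd generators of $\Lambda$. The quotient by the ideal is then an exterior algebra on six generators. Hence
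\[
 \dim Y=128-32=\bleu{96}.
\]
For $u=u_4+u_6+u_8$, with $u_i\in\Lambda^i$, the condition $u^2=0$ is the single equation $u_4^2=0$ in $\Lambda^8$. Its solutions form a variety of dimension
\[
 70+28+1-1=\bleu{98}.
\]
We may thus choose $u\in\Lambda_+\setminus Y$ with $u^2=0$. Since $Y$ is a cone, there is a form $g$ on $\Lambda_+$ that vanishes on $Y$ and not at $u$. Let $n$ be the degree of $g^{257}$. Define a linear functional $\Phi$ on $\Lambda^{\otimes n}$ by projecting each factor to $\Lambda_+$, and then applying the symmetric multilinear form associated with $g^{257}$. The tensor $u^{\otimes n}$ is symmetric, it lies in $\I_n$, and $\Phi(u^{\otimes n})=g(u)^{257}\neq0$.

We now check that $\Phi$ vanishes on $\D_n$. By the sign rule, the antisymmetrization of a pure tensor of homogeneous elements is alternating in its even factors and symmetric in its odd ones. It is thus zero if there are more than $128$ even factors. By polarization, $\A_n$ is spanned by such antisymmetrizations in which all odd factors are equal. So every alternant is a linear combination of pure tensors of homogeneous elements, each having one and the same odd element in all but at most $128$ positions.

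It follows that every element of $\D_n$ is a linear combination of pure tensors, each having one and the same element $\theta\eta\in Y$ in all but at most $256$ positions. The value of $\Phi$ on such a tensor is a multiple of a derivative of order $256$ of $g^{257}$ at a point of $Y$, and this is zero.

Thus $\D_n\neq\I_n\cap\R_n^{\Sg_n}$ on $V$. By \eqref{transfer} and Lemma~\ref{add_point}(c), the theorem holds with $n_0=n$.
\end{proof}

To deal with powers of $\I_n$, we need a similar control on $\I_n$ itself. Say that a homogeneous subspace $U$ of $\Lambda$ is \defn{null} if $U\cdot U=0$. Clearly $U^{\otimes n}\subseteq\I_n$ for every null $U$. The next lemma gives a converse, up to a bounded number of positions. Its proof takes the viewpoint of twisted commutative algebras~\cite{SS}. It also uses the Nullstellensatz with nilpotents of Eisenbud and Hochster~\cite{EH}: if $M$ is a finitely generated module over a polynomial ring over $\C$, then there is an integer $e$ such that $\bigcap_{\mathfrak m}\mathfrak m^eM=0$, with $\mathfrak m$ running over all maximal ideals.

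\begin{lemma}\label{null}
There is an integer $c$, depending only on $j$, such that for all $n\geq c$
\begin{equation}\label{null_bound}
 \bleu{\I_n\subseteq\sum_{U\ {\rm null}}\ \sum_{\sigma\in\Sg_n}\sigma\big(\Lambda^{\otimes c}\otimes U^{\otimes(n-c)}\big).}
\end{equation}
\end{lemma}

\begin{proof}[\bleu{\bf Proof}]
Let $E$ be a copy of the super vector space $\Lambda$. Let $T:=\Sym(\Lambda^*\otimes E)$ be the free supercommutative algebra on the entries of a generic linear map $\psi:E\to\Lambda$. Its component of degree $n$ is $\Gamma(\Lambda^{*\otimes n})$, where
\[
 \Gamma(K):=(K\otimes E^{\otimes n})_{\Sg_n}.
\]
The functor $\Gamma$ is exact. It kills no nonzero subquotient of $\Lambda^{*\otimes n}$, since $E^{\otimes n}$ is the dual $\Sg_n$-module.

Let $Q_n\subseteq\Lambda^{*\otimes n}$ be the annihilator of $\I_n$. Then $Q_2$ is the image of the transpose of the multiplication of $\Lambda$, and $Q_n$ is the sum of the $\Sg_n$-translates of $Q_2\otimes\Lambda^{*\otimes(n-2)}$. Hence $\Gamma(Q_n)$ is the degree $n$ part of the ideal $\mathfrak a$ of $T$ generated by the coordinates of the products $\psi(w)\psi(w')$, for $w,w'\in E$.

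Let $T'$ be the polynomial ring on the even generators of $T$, and let $N$ be the number of odd generators. The maximal ideals $\mathfrak m_\phi$ of $T'$ correspond to the parity-preserving linear maps $\phi:E\to\Lambda$. Let $\mathfrak n_\phi$ be the ideal of $T$ generated by $\mathfrak m_\phi$ and the odd generators. The finitely generated $T'$-module $T/\mathfrak a$ has $\mathfrak m_\phi$ in its support exactly when $\mathfrak a\subseteq\mathfrak n_\phi$, that is, when $\phi(E)$ is null. Choose $e\geq 1$ for this module as in the theorem of Eisenbud and Hochster, and set $c:=e+N$. A product of more than $N$ odd generators vanishes, so $\mathfrak n_\phi^{\,c}\subseteq\mathfrak m_\phi^{\,e}T$. Therefore
\begin{equation}\label{nullstellensatz}
 \bigcap_{\phi(E)\ {\rm null}}\mathfrak n_\phi^{\,c}\ \subseteq\ \mathfrak a.
\end{equation}

Now let $K\subseteq\Lambda^{*\otimes n}$ be the annihilator of the right-hand side of \eqref{null_bound}. The space $\Gamma(K)$ is spanned by the polynomials $\kappa\big(\psi(w_1)\otimes\cdots\otimes\psi(w_n)\big)$, with $\kappa\in K$ and $w_i\in E$. Suppose that $\phi(E)$ is null, write $\psi=\phi+\psi'$, and expand. The entries of $\psi'$ generate $\mathfrak n_\phi$. The terms of degree at most $c$ in $\psi'$ involve only values of $\kappa$ on tensors with at least $n-c$ factors in $\phi(E)$, so they vanish. By \eqref{nullstellensatz}, we get $\Gamma(K)\subseteq\Gamma(Q_n)$. Thus $\Gamma$ kills $(K+Q_n)/Q_n$, and so $K\subseteq Q_n$. Taking annihilators gives \eqref{null_bound}.
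\end{proof}

\begin{proof}[\bleu{\bf Proof of Theorem~\ref{thm_powers}}]
Take $j=m+2$, and let $\pi$ be the projection of $\Lambda$ onto $\Lambda^{m+1}$, a space of dimension $j$. The algebra $\Lambda\otimes\Lambda$ is an exterior algebra on $j$ sums and $j$ differences of variables. A monomial of degree $2m+2$ in these generators contains at least $m$ differences. Applying this to each pair of positions gives
\begin{equation}\label{in_symbolic}
 (\Lambda^{m+1})^{\otimes n}\subseteq\I_n^{(m)}.
\end{equation}

We claim that $\pi(U_1\cdots U_m)$ is a proper subspace of $\Lambda^{m+1}$, for any null subspaces $U_1,\ldots,U_m$. Elements of a null subspace have no constant term. So $\pi(u_1\cdots u_m)$, for $u_a\in U_a$, is a sum of products of the quadratic part of one $u_a$ with the linear parts of all the others. If no element of any $U_a$ has a nonzero linear part, this sum is zero, since $m\geq2$. Otherwise, some $U_a$ contains an odd element with linear part $\theta\neq0$. Its product with any odd or even element of $U_a$ is zero. Looking at degrees $2$ and $3$, we see that $\theta$ annihilates the linear and quadratic parts of every element of $U_a$. These parts are therefore divisible by $\theta$. Thus $\pi(U_1\cdots U_m)\subseteq\theta\Lambda^m$, which has dimension $j-1$. This proves the claim.

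With $c$ as in Lemma~\ref{null}, let $n:=j\,(mc+1)$, and divide the positions into $mc+1$ consecutive blocks of size $j$. Define a linear functional $\Phi$ on $\Lambda^{\otimes n}$ as follows: apply $\pi$ to each factor, take the determinant of the $j$ vectors in each block, and multiply these determinants.

By Lemma~\ref{null}, $\I_n^{\,m}$ lies in a sum of tensor products of subspaces, each having one and the same subspace $U_1\cdots U_m$ in all but at most $mc$ positions. In each such tensor product, some block avoids the exceptional positions, and its determinant vanishes by the claim. Hence $\Phi(\I_n^{\,m})=0$. By \eqref{in_symbolic}, $\Phi$ does not vanish on $\I_n^{(m)}$. The theorem now follows, with $n_m=n$, from \eqref{transfer} and Lemma~\ref{add_point}(b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

The negative half of \eqref{answer} holds over every field, if $\J_n$ is defined by the determinants $\Delta_D$. Indeed, in each degree, $\J_n$ is the image of an integer matrix and $\I_n$ is the kernel of another. Reduction modulo a prime cannot increase the dimension of the first, nor decrease that of the second.

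We have not determined the least values of $n$ and $r$ in Theorems~\ref{thm_disc} and~\ref{thm_powers}. In particular, we do not know whether $\D_n$ is always radical when $r=3$. It also remains to find generators of $\I_n$ for $n\geq6$. By Theorem~\ref{thm_lengths}, the case $n=6$ reduces, for all $r$ at once, to the case $r=3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
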